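\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lag}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\wU}{\widehat{U}}

\newcounter{parno}[section]
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\p}{\smallskip\refstepcounter{parno}\noindent\textbf{\theparno}\space}

\begin{document}
\title{A short proof of the Morita theorem\\ for modular finite $W$-algebras}
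\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e$ be a nilpotent element in the Lie algebra $\g$ of a simple, simply connected algebraic group in very good characteristic $p$. A theorem of Topley, extended to small $p$ by Goodwin and Topley, decomposes a central reduction of $U(\g)$ into copies of the generalised Gelfand--Graev module, and so identifies it with a matrix algebra over the finite $W$-algebra $\wU(\g,e)$. We deduce this theorem from the PBW theorem for $U(\g)$ and the Leibniz rule. The proof produces an explicit idempotent, and it needs no prior knowledge of $W$-algebras or of the representations of $\g$.
\end{abstract}

\section{Introduction}

\p The dimensions of modules over a reductive Lie algebra $\g$ in characteristic $p$ are divisible by powers of $p$ which depend on the $p$-character. This was conjectured by Kac and Weisfeiler and proved by Premet \cite{Pr95}, who later found a structural explanation: a reduced enveloping algebra with nilpotent $p$-character is a matrix algebra over a restricted finite $W$-algebra \cite{Pr02}. Topley \cite{To17} showed that the matrix decomposition already exists in a much larger quotient of $U(\g)$, in which the $p$-character varies over an affine space. His result is the modular counterpart of Skryabin's equivalence \cite{Sk02}. In this paper we derive it from a single identity in the Gelfand--Graev module.

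\p\label{setup} Let $\K$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive group over $\K$. We impose the standard hypotheses: the derived subgroup is simply connected, $p$ is good, and $\g=\Lie(G)$ has a non-degenerate $G$-invariant symmetric form $(\cdot,\cdot)$. They hold when $G$ is simple and simply connected and $p$ is very good. Fix a nilpotent element $e\in\g$, with centraliser $\g^e$, and put
$$\chi:=(e,\cdot),\qquad d(\chi):=\tfrac12\dim\Ad^*(G)\chi,\qquad D(\chi):=p^{d(\chi)}.$$
Fix also a Lie algebra grading $\g=\bigoplus_{i\in\Z}\g(i)$ such that
\begin{enumerate}
\item[(G1)] $e\in\g(2)$, and $(\g(i),\g(j))=0$ unless $i+j=0$;
\item[(G2)] $\g^e\subseteq\bigoplus_{i\geq0}\g(i)$;
\item[(G3)] $\g(i)^{[p]}\subseteq\g(pi)$ for all $i$.
\end{enumerate}
A cocharacter associated to $e$ gives such a grading \cite[\S5]{Ja04}. The alternating form $\chi([\cdot,\cdot])$ is non-degenerate on $\g(-1)$. Choose a Lagrangian subspace $\lag\subseteq\g(-1)$ and set
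$$\m:=\lag\oplus\bigoplus_{i\leq-2}\g(i).$$
When $p=2$ we require that $\chi(\m^{[p]})=0$; for odd $p$ this is automatic.

\p The form $\chi$ defines a one dimensional $\m$-module $\K_\chi$. The generalised Gelfand--Graev module and the finite $W$-algebra are
$$Q_\chi:=U(\g)\otimes_{U(\m)}\K_\chi,\qquad \wU(\g,e):=\End_\g(Q_\chi)^\op.$$
Elements of the $p$-centre $Z_0(\g)\subseteq U(\g)$ can be evaluated at points of $\g^*$. Let $I(\m)$ be the ideal of those which vanish on $\chi+\m^\perp=\{\eta\in\g^*:\eta|_\m=\chi|_\m\}$, and put
$$U_{I(\m)}(\g):=U(\g)/I(\m)U(\g).$$
We shall prove the following.

\begin{thm}[Topley; Goodwin--Topley]\label{main}
There are isomorphisms
\begin{enumerate}
\item[(1)] $U_{I(\m)}(\g)\cong Q_\chi^{\oplus D(\chi)}$ of left $U(\g)$-modules;
\item[(2)] $U_{I(\m)}(\g)\cong\Mat_{D(\chi)}\wU(\g,e)$ of algebras.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem~1.1]{To17} the group is simple, and the data are reduced from characteristic zero modulo a prime $p\geq\Pi({\sf X})$, where the bound $\Pi({\sf X})$ is not explicit. We check in (\ref{modp}) that this is a special case of (\ref{setup}). The bound was removed by Goodwin and Topley \cite[Theorem~9.2]{GT19}, so what is new here is the proof, and not the range of primes.
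\end{rem}

\p The proof in \cite{To17} starts from Premet's presentation of the complex finite $W$-algebra and reduces it modulo $p$. It then imports two results from \cite{Pr02,Pr10}. One is the matrix decomposition of $U_\eta(\g)$ for every $\eta\in\chi+\m^\perp$, which rests on support varieties. The other is a subset of $Q_\chi$ which gives a basis of every fibre over the corresponding reduced $W$-algebra. The fibres are assembled by a Nakayama argument and a comparison of ranks over the $p$-centre. Goodwin and Topley \cite[\S9]{GT19} develop this approach after first building the structure theory of modular $W$-algebras, including PBW theorems and a description of the $p$-centre. Theirs is the treatment used in the recent paper \cite{GTW26}.

Our argument runs as follows. By the PBW theorem, $U_{I(\m)}(\g)$ has a filtration with $D(\chi)$ quotients, all isomorphic to $Q_\chi$. It is therefore enough to split the natural surjection $U_{I(\m)}(\g)\to Q_\chi$. Take a homogeneous basis $u_1,\dots,u_d$ of $\m$ and homogeneous elements $y_1,\dots,y_d\in\g$ with $\chi([u_i,y_j])=\delta_{ij}$. We show that a splitting is obtained by sending the generator of $Q_\chi$ to
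\begin{equation}\label{idem}
\eps:=(-1)^d\,(u_1-\chi(u_1))^{p-1}\cdots(u_d-\chi(u_d))^{p-1}\;y_1^{p-1}\cdots y_d^{p-1}.
\end{equation}

\p The closest earlier idea is due to Skryabin. He introduced the method of pairing monomials in the $u_i-\chi(u_i)$ against monomials in dual elements $y_j$, both in characteristic zero \cite{Sk02} and in characteristic $p$ \cite{Sk03}. Wang and Zhao \cite[\S4]{WZ09} use it to obtain the matrix decomposition of $U_\chi(\g)$ without support varieties. In that method one orders all multi-indices and proves that the pairing is triangular. One then deduces, using the Frobenius property of $U_\chi(\m)$, that modules are free over $U_\chi(\m)$, and finally passes from freeness to a Morita theorem.

Lemma~\ref{key} below is essentially the last diagonal entry of Skryabin's triangular system. Our contribution is to observe that this entry can be evaluated on its own, with no ordering of multi-indices and no induction, and that it alone implies Theorem~\ref{main}. The weight count in its proof is the one which underlies the Kazhdan filtration (see \cite{GG02}), although we shall not need that filtration. A different explicit projector onto Whittaker vectors, for $\mathfrak{gl}_N$ in characteristic zero, was constructed by Kalmykov \cite{Ka23}.

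\p Section~\ref{secm} records the standard linear algebra of $\m$ and compares our set-up with that of \cite{To17}. Sections~\ref{secred} and~\ref{secid} each contain one lemma, and Section~\ref{secproof} combines the two to prove the theorem. In Section~\ref{secsk} we express Skryabin's equivalence in terms of $\eps$ and recover Premet's theorem. Besides textbook facts on enveloping algebras, the only result quoted in the proof is the equality $\Lie(G^e)=\g^e$, which serves only to identify $\dim\m$ with $d(\chi)$.

\section{The subalgebra $\m$ and reduction modulo $p$}\label{secm}

\p We say that elements of $\g(i)$ have \emph{weight} $i$, and we extend the weight grading to $U(\g)$. By (G1), the form $\chi$ vanishes on $\g(i)$ for $i\neq-2$. Put $d:=\dim\m$ and fix a basis $u_1,\dots,u_d$ of $\m$ with $u_i\in\g(-n_i)$, so that $n_i\geq1$.

\begin{lem}\label{linear}
The following hold:
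\begin{enumerate}
\item[(1)] $\m$ is a restricted subalgebra, and $\chi$ vanishes on $[\m,\m]$ and on $\m^{[p]}$;
\item[(2)] $d=d(\chi)$;
\item[(3)] there are $y_j\in\g(n_j-2)$ with $\chi([u_i,y_j])=\delta_{ij}$ and $\chi(y_j)=0$ for all $i,j$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $[\m,\m]\subseteq[\lag,\lag]+\bigoplus_{i\leq-3}\g(i)$, and (G3) together with Jacobson's formula for the $p$-th power of a sum gives $\m^{[p]}\subseteq\bigoplus_{i\leq-p}\g(i)$. Part (1) follows, since $\lag$ is isotropic.

The form $\chi([x,x'])=([e,x],x')$ on $\g$ has radical $\g^e$, and it pairs $\g(i)$ only with $\g(-2-i)$. Hence the components of $\g/\g^e$ of weights $i$ and $-2-i$ have equal dimension. By (G2),
$$\dim\g/\g^e=\dim\g(-1)+2\sum_{i\leq-2}\dim\g(i)=2d.$$
Under the standard hypotheses $\Lie(G^e)=\g^e$ \cite[\S\S2.5, 2.9]{Ja04}, so the left hand side is $2d(\chi)$. This is (2).

Since $\m\cap\g^e=0$, the linear forms $\chi([u_i,\cdot])$ are independent, so we can solve $\chi([u_i,y_j])=\delta_{ij}$ in $\g$. The $i$-th form is supported on $\g(n_i-2)$, so the equations still hold after we replace $y_j$ by its component in $\g(n_j-2)$. Then $\chi(y_j)=0$ because $n_j-2\neq-2$.
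\end{proof}

\p\label{modp} This paragraph is needed only to see that Theorem~\ref{main} contains \cite[Theorem~1.1]{To17}. In \cite[\S3]{To17} the grading is the reduction of the one defined by an $\mathfrak{sl}_2$-triple through $e$, the form is a multiple of the Killing form, and $\m$ is built from a Lagrangian subspace as in (\ref{setup}). Thus (G1) holds. The primes allowed there are chosen so that, among other things, the Killing form remains non-degenerate and $\ad e:\g(i)\to\g(i+2)$ remains surjective for $i\geq-1$.

If $x\in\g^e\cap\g(i)$ with $i\leq-1$, then $x$ is orthogonal to $[e,\g(-i-2)]=\g(-i)$, and so $x=0$. This gives (G2). If $x\in\g(i)$, then $\ad(x^{[p]})=(\ad x)^p$ shifts weights by $pi$, so the components of $x^{[p]}$ outside $\g(pi)$ are central. They vanish because the Killing form is non-degenerate, which gives (G3). Finally $p$ is odd, since the Killing form restricts to $2\sum_{\alpha>0}\alpha\otimes\alpha$ on the Lie algebra of a maximal torus, and this restriction is non-degenerate.

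\section{Reduced enveloping algebras}\label{secred}

\p We use the following forms of the PBW theorem \cite[\S2]{Ja98}. Let $\mathfrak{a}$ be a restricted Lie algebra with basis $x_1,\dots,x_n$. The map $x\mapsto x^p-x^{[p]}$ is $p$-semilinear, with values in the centre of $U(\mathfrak{a})$, and $Z_0(\mathfrak{a})$ is the polynomial algebra on the $x_i^p-x_i^{[p]}$. For $\eta\in\mathfrak{a}^*$, the reduced enveloping algebra
$$U_\eta(\mathfrak{a}):=U(\mathfrak{a})/(x^p-x^{[p]}-\eta(x)^p:x\in\mathfrak{a})$$
has a basis consisting of the monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $0\leq a_i<p$.

The value of $x^p-x^{[p]}\in Z_0(\g)$ at $\eta\in\g^*$ is by definition $\eta(x)^p$. If we extend $u_1,\dots,u_d$ to a basis of $\g$, then $\chi+\m^\perp$ is obtained by fixing the values of the first $d$ polynomial generators of $Z_0(\g)$. So $I(\m)$ is generated by the elements $u_i^p-u_i^{[p]}-\chi(u_i)^p$. These are central in $U(\g)$, and they also generate the kernel of $U(\m)\to U_\chi(\m)$. Consequently
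\begin{equation}\label{induced}
U_{I(\m)}(\g)\cong U(\g)\otimes_{U(\m)}U_\chi(\m)
\end{equation}
as left $U(\g)$-modules.

\p For $u\in\m$ write $\bar u:=u-\chi(u)\in U(\m)$. Put $D:=p^d=D(\chi)$ and
$$t:=\bar u_1^{\,p-1}\cdots\bar u_d^{\,p-1}.$$
We use the same symbols for the images of these elements in quotient algebras.

\begin{lem}\label{flag}
There are subspaces $0=B_0\subset B_1\subset\cdots\subset B_D=U_\chi(\m)$ such that $\dim B_k=k$, $B_1=\K t$, and $\bar uB_k\subseteq B_{k-1}$ for all $u\in\m$ and $k\geq1$.
\end{lem}
\begin{proof}
By Lemma~\ref{linear}(1), the map $u\mapsto\bar u$ extends to an automorphism of $U(\m)$ which sends $u^p-u^{[p]}$ to $u^p-u^{[p]}-\chi(u)^p$. It therefore induces an isomorphism $U_0(\m)\to U_\chi(\m)$. By (G3) the algebra $U_0(\m)$ is graded by weight, and we transport this grading to $U_\chi(\m)$, so that $\bar u_i$ has weight $-n_i<0$.

List the $D$ basis monomials $\bar u_1^{\,a_1}\cdots\bar u_d^{\,a_d}$, $0\leq a_i<p$, in order of weakly increasing weight, and let $B_k$ be the span of the first $k$. The list begins with $t$, and multiplication by any $\bar u_i$ strictly lowers weights.
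\end{proof}

\section{An identity in the Gelfand--Graev module}\label{secid}

\p Write $1_\chi:=1\otimes1\in Q_\chi$ and $y:=y_1^{p-1}\cdots y_d^{p-1}\in U(\g)$, with the $y_j$ as in Lemma~\ref{linear}(3). The $N$-th term of the PBW filtration is denoted $F_NU(\g)$, and we view $S(\g)$ as the algebra of polynomial functions on $\g^*$.

\begin{lem}\label{key}
We have $t\,y\,1_\chi=(-1)^d\,1_\chi$.
\end{lem}
\begin{proof}
We may assume that $d>0$. Put $N:=(p-1)d$ and
$$\partial:=(\ad u_1)^{p-1}\cdots(\ad u_d)^{p-1}.$$
For $u\in\m$ and $a\in U(\g)$ we have $\bar u\,a\,1_\chi=[u,a]\,1_\chi$, because $\bar u\,1_\chi=0$. Hence $t\,y\,1_\chi=\partial(y)\,1_\chi$. The element $\partial(y)$ lies in $F_NU(\g)$. Its weight is $-2N$, since the weights of $u_i$ and $y_i$ add up to $-2$.

\emph{We claim that any $w\in F_NU(\g)$ of weight $-2N$ acts on $1_\chi$ by the scalar $\sigma(w)(\chi)$, where $\sigma:F_NU(\g)\to S^N(\g)$ is the natural projection.} By the PBW theorem we may take $w=x_1\cdots x_r$, where $r\leq N$ and the $x_k\in\g$ are homogeneous of weakly decreasing weight. If $x_r$ has weight at most $-3$, then $x_r\in\m$ and $\chi(x_r)=0$, so both $w\,1_\chi$ and $\sigma(w)(\chi)$ vanish. Otherwise every factor has weight at least $-2$. As the total weight is $-2N$, this forces $r=N$ and $x_1,\dots,x_N\in\g(-2)\subseteq\m$. Then $w$ acts on $1_\chi$ by $\chi(x_1)\cdots\chi(x_N)=\sigma(w)(\chi)$, and the claim is proved.

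Since $\sigma$ commutes with the adjoint action, it remains to evaluate $\partial(\sigma(y))$ at $\chi$. Write $\partial=\partial_1\cdots\partial_N$ and $\sigma(y)=z_1\cdots z_N$, where each $\partial_k$ is one of the derivations $\ad u_i$ and each $z_k$ is one of the $y_j$. The Leibniz rule expands $\partial(\sigma(y))$ as a sum over all ways of assigning the $N$ derivations to the $N$ factors. A term in which some factor receives no derivation vanishes at $\chi$, because $\chi(y_j)=0$. Only bijective assignments remain, so
$$\partial(\sigma(y))(\chi)=\sum_{s\in\mathfrak{S}_N}\ \prod_{k=1}^N\chi(\partial_kz_{s(k)}).$$
Now $\chi([u_i,y_j])=\delta_{ij}$. So a summand equals $1$ if, for every $i$, the permutation $s$ matches the $p-1$ copies of $\ad u_i$ with the $p-1$ copies of $y_i$, and it equals $0$ otherwise. The sum is therefore $((p-1)!)^d$, which is $(-1)^d$ by Wilson's theorem.
\end{proof}

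\section{Proof of the main theorem}\label{secproof}

\p From now on we write $A:=U_{I(\m)}(\g)$. Part (2) of Theorem~\ref{main} is a formal consequence of part (1), because
$$A\cong\End_\g(A)^\op\cong\End_\g(Q_\chi^{\oplus D})^\op\cong\Mat_D\big(\End_\g(Q_\chi)^\op\big),$$
the last isomorphism being given by transposition. To prove (1) we filter $A$ by copies of $Q_\chi$ and then split the filtration.

\p By Lemma~\ref{flag}, the $B_k$ are $\m$-submodules of $U_\chi(\m)$ with $B_k/B_{k-1}\cong\K_\chi$. The functor $U(\g)\otimes_{U(\m)}-$ is exact, since $U(\g)$ is a free right $U(\m)$-module. Applying it and using (\ref{induced}), we obtain left ideals
$$0=A_0\subset A_1\subset\cdots\subset A_D=A\qquad\text{with}\qquad A_k/A_{k-1}\cong Q_\chi.$$
In particular $Q_\chi$ is an $A$-module.

\p\label{split} Let $\eps=(-1)^d\,t\,y\in A$, as in (\ref{idem}). For $u\in\m$, Lemma~\ref{flag} gives $\bar u\,t=0$ in $U_\chi(\m)$, and hence in $A$. So $\bar u\,\eps=0$, and there is a $\g$-module map
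$$\iota:Q_\chi\longrightarrow A,\qquad a\,1_\chi\longmapsto a\,\eps.$$
Lemma~\ref{key} says that $\eps\,1_\chi=1_\chi$. Thus $\iota$ is a section of the map $A\to Q_\chi$, $a\mapsto a\,1_\chi$, and $Q_\chi$ is a projective $A$-module. It follows that $A_k\cong A_{k-1}\oplus Q_\chi$ for each $k\geq1$. Therefore $A\cong Q_\chi^{\oplus D}$, and the theorem is proved. \hfill$\qed$

\section{Skryabin's equivalence}\label{secsk}

\p The modular Skryabin equivalence is stated in \cite[\S6]{To17} in terms of a matrix unit in $\Mat_D\wU(\g,e)$. The element $\eps$ can take its place.

\begin{cor}\label{skry}
The element $\eps\in A$ is idempotent, $Q_\chi\cong A\eps$ and $\wU(\g,e)\cong\eps A\eps$. For every $A$-module $V$ we have
$$\eps V=\{v\in V:uv=\chi(u)v\textnormal{ for all }u\in\m\}.$$
The functor $V\mapsto\eps V$ is an equivalence from $A$-modules to $\wU(\g,e)$-modules, with quasi-inverse $Q_\chi\otimes_{\wU(\g,e)}-$.
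\end{cor}
\begin{proof}
Applying $\iota$ to $\eps\,1_\chi=1_\chi$ gives $\eps^2=\eps$. The map $\iota$ identifies $Q_\chi$ with $A\eps$, and so identifies $\wU(\g,e)$ with $\eps A\eps$. Each $\bar u$ kills $\eps V$. Conversely, a vector $v$ killed by every $\bar u$ is the image of $1_\chi$ under a homomorphism $Q_\chi\to V$, so $\eps v=v$. Finally, $\eps V\cong\Hom_A(Q_\chi,V)$, and $Q_\chi$ is a finitely generated projective generator by Theorem~\ref{main}. The last assertion is then Morita's theorem.
\end{proof}

For example, let $\g=\mathfrak{sl}_2$ with $p>2$, standard basis $e,h,f$ and $\chi(f)=1$. We may take $u_1=f$ and $y_1=h/2$, and we find $\eps=-(f-1)^{p-1}h^{p-1}$.

\p The decomposition passes to every quotient of $A$.

\begin{cor}
For each two-sided ideal $K$ of $A$ we have $A/K\cong(Q_\chi/KQ_\chi)^{\oplus D}$ as left modules and $A/K\cong\Mat_D(\eps A\eps/\eps K\eps)$ as algebras.
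\end{cor}
\begin{proof}
Apply $A/K\otimes_A-$ to Theorem~\ref{main}(1) and take opposite endomorphism rings, noting that $Q_\chi/KQ_\chi\cong(A/K)\eps$.
\end{proof}

When $K$ is generated by elements of the $p$-centre, this is the generalisation obtained in \cite[\S8]{To17}. When $K$ is the kernel of $A\to U_\eta(\g)$ with $\eta\in\chi+\m^\perp$, it is Premet's matrix decomposition of $U_\eta(\g)$. In particular, $p^{d(\chi)}$ divides the dimension of every finite dimensional $U_\chi(\g)$-module.

\end{document}
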